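\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Digit windows and Erd\H{o}s Problem 400]
{Digit Windows and an Elementary Proof of the Density-One Lower Bound
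for Erd\H{o}s Problem 400}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge2$, and write $g_k(n)$ for the largest value of
$a_1+\cdots+a_k-n$ when $a_1!\cdots a_k!$ divides $n!$.  We give a short
elementary proof of Li's theorem that, for each $\eps>0$,
\[
 g_k(n)\ge\left(\frac{3(k-1)}{\log12}-\eps\right)\log n
\]
for almost all $n$.  The proof leaves only $O(x/\log x)$ exceptions up to
$x$.  We take $a_1,\ldots,a_{k-1}$ equal to a single integer, the same for
all $n\le x$, whose digit sum is large in every small prime base.  Li's
argument uses the $p$-adic Subspace Theorem.  Ours uses only the
irrationality of $\log p/\log q$ for distinct primes $p$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Graham \cite[p.~77]{EG} asked how far the arguments of a
product of factorials dividing $n!$ can add up beyond $n$.  For an integer
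$k\ge2$, put
\[
 g_k(n)=\max\{a_1+\cdots+a_k-n:\ a_1,\ldots,a_k\ge1,\ \
 a_1!\cdots a_k!\mid n!\}.
\]
Each $a_i$ is at most $n$, and the tuple $(n,1,\ldots,1)$ shows that
$g_k(n)>0$.  Their question, now Erd\H{o}s Problem~400 \cite{Bloom}, is
whether $g_k(n)$ behaves like a constant multiple of $\log n$, on average
and for \emph{almost all} $n$, that is, outside a set of density zero.
Li \cite{Li} proved a lower bound with coefficient $3(k-1)/\log12$.  This
paper gives a much shorter proof of that bound.

\subsection{Main results}

The following is \cite[Theorem~1.1]{Li}, with $O(x/\log x)$ in place of
$o(x)$.

\begin{theorem}[Density-one lower bound]\label{thm:main}
For every $k\ge2$ and $\eps>0$,
\[
 \#\left\{1\le n\le x:\
 g_k(n)<\left(\frac{3(k-1)}{\log12}-\eps\right)\log n\right\}
 =O_{k,\eps}\!\left(\frac{x}{\log x}\right).
\]
\end{theorem}

As in \cite{Li}, a bound for the mean value follows.

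\begin{corollary}[Summatory lower bound]\label{cor:sum}
For every $k\ge2$,
\[
 \liminf_{x\to\infty}\frac1{x\log x}\sum_{n\le x}g_k(n)
 \ge\frac{3(k-1)}{\log12}.
\]
\end{corollary}

Here $3/\log12=1.2072\ldots$.  For comparison, $g_k(n)$ never exceeds
$(k-1)\log_2n+O_k(\log\log n)$ \cite[Theorem~1.2]{Li}, which corresponds
to the coefficient $1/\log2=1.4426\ldots$.

\subsection{Digital input and proof architecture}

Let $s_p(m)$ be the digit sum of $m$ in base $p$.  We reduce
Theorem~\ref{thm:main} to the existence of one integer at each scale.

\begin{theorem}[An integer with large digit sums]\label{thm:one}
Fix $0<c<3/\log12$.  There is $\eta\in(0,1)$ such that, for all large $X$,
some integer $a\in[\sqrt X,\,X/\log X]$ satisfies
\begin{equation}\label{eq:one}
 s_p(a)\ge c\log X+\eta\,(p-1)\log_pX
 \qquad\text{for every prime }p\le(\log X)^4.
\end{equation}
\end{theorem}

The argument has three steps.
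\begin{enumerate}
\item Take an integer ending in a long block of digits $q-1$ in base $q$,
and lower a small random proportion of those digits by one.  The digit sum
in base $q$ hardly changes.  A second-moment estimate shows that the digits
of comparable size in any other fixed prime base now have their usual
average (Proposition~\ref{prop:window}).
\item Use this with $q=2$ on the high digits and with $q=3$ on the lower
ones, and choose the very lowest digits at random.  This gives
Theorem~\ref{thm:one}.
\item Take $a_1=\cdots=a_{k-1}=a$.  The last part $a_k$ is then a translate
of $n$, so for most $n$ the digit sums of $a_k$ and $n$ nearly cancel in
Legendre's formula.  A count of prime divisors handles the large primes.
\end{enumerate}

The coefficient comes from step (ii).  If base $3$ receives a proportion
$\lambda$ of the digit positions and base $2$ the rest, then
\[
 s_2(a)\approx\frac{2-\lambda}{\log4}\log X,
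 \qquad
 s_3(a)\approx\frac{1+\lambda}{\log3}\log X.
\]
The two coefficients agree when both equal $3/\log12$.  An average digit
sum is already enough for $p\ge5$, because $5^3<12^2$.

\subsection{Relation to previous work}

Theorem~\ref{thm:main} is due to Li \cite{Li}.  He reports that SamKorsky
announced the same coefficient independently on the forum \cite{Bloom};
we know that work only from Li's account.  The idea of sharing the
available digits between the bases $2$ and $3$, and the resulting
optimization, are theirs.  Li writes $n$ plus the excess as a sum of $k$
numbers of the form $2^Jt-1$ or $3^Jt-1$, averages over these
representations, and controls their digits through the Subspace Theorem,
following Drmota and Spiegelhofer \cite{DS}.

Digit concentration for small primes, combined with a separate argument
for large ones, also appears in work of Pomerance \cite{Pom15,Pom26} and
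in Sothanaphan's account \cite{Sot} of Erd\H{o}s Problem~728.  These papers
concern divisors of $\binom{2m}{m}$.

The principle behind step (i), that independent biased digits in one base
look typical in another, goes back to Cassels \cite{Cas} and Schmidt
\cite{Sch}.  La Bret\`eche, Stoll and Tenenbaum \cite{BST} developed it for
digit sums of integers, using an irrationality exponent for the ratio of
the logarithms of the bases.  Lemma~\ref{lem:fourier} is a qualitative
form of this principle that is uniform under translation, and we prove it
in full.  Building an integer from the top digits down, as in step (ii),
is the method of Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS}, Croot,
Mousavi and Schmidt \cite{CMS}, and Bloom and Croot \cite{BC}.  What we add
is the reduction to a single integer, and the observation that these soft
tools suffice to construct it.

\subsection{Conventions and organization}

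The letters $p$ and $q$ denote primes, $\nu_p$ is the $p$-adic valuation,
$\{x\}$ is the fractional part, and $e(x)=e^{2\pi ix}$.  We write
$m\bmod d$ for the least nonnegative residue.

Sections~\ref{sec:notation} and~\ref{sec:legendre} set up the notation and
the divisibility criteria.  Sections~\ref{sec:conc} and~\ref{sec:window}
contain the two digit estimates.  Theorem~\ref{thm:one} is proved in
Section~\ref{sec:alloc} and Theorem~\ref{thm:main} in
Section~\ref{sec:main}.  Section~\ref{sec:end} deduces the corollary and
compares the two proofs.

\section{Notation and uniformity conventions}\label{sec:notation}

We put $h=k-1$ and $Y=(\log X)^4$, and let $X\to\infty$.  Implied constants
and $o(1)$ terms may depend on parameters described as fixed, and on
nothing else.  For $0<\alpha<\beta<1$, define the normalized digit sum and
its analogue on the \emph{window} $(X^\alpha,X^\beta]$ by
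\[
 \sigma_p(m)=\frac{s_p(m)}{(p-1)\log_pX},
 \qquad
 \sigma_p(m;\alpha,\beta)=\frac1{\log_pX}
 \sum_{X^\alpha<p^j\le X^\beta}\left\{\frac m{p^j}\right\}.
\]
The second definition makes sense for every integer $m$.  If $m$ is uniform
on $H$ consecutive integers and $d\le H$, then
\begin{equation}\label{eq:residue}
 \mathbb P(m\equiv i\!\!\pmod d)\le 2/d\qquad\text{for every }i.
\end{equation}

Apart from Legendre's formula and basic Fourier series, we quote two
classical results.  \emph{Hoeffding's inequality} \cite{Hoe} says that a
sum $S$ of $L$ independent $[0,1]$-valued random variables satisfies
$\mathbb P(|S-\E S|\ge u)\le2e^{-2u^2/L}$ for $u>0$.  \emph{Weyl's theorem}
\cite[Chapter~1]{KN} says that
$N^{-1}\sum_{1\le j\le N}G(\{j\vartheta\})\to\int_0^1G$ when $\vartheta$ is
irrational and $G$ is continuous on $[0,1]$.

\section{Factorial divisibility and digit sums}\label{sec:legendre}

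For $m\ge0$, Legendre's formula reads
\begin{equation}\label{eq:legendre}
 \nu_p(m!)=\sum_{j\ge1}\floor{\frac m{p^j}}=\frac{m-s_p(m)}{p-1}.
\end{equation}
Subtracting it from $\sum_{j\ge1}m/p^j=m/(p-1)$ gives
\begin{equation}\label{eq:frac}
 \sigma_p(m)=\frac1{\log_pX}\sum_{j\ge1}\left\{\frac m{p^j}\right\}.
\end{equation}
In particular, $\sigma_p(m)$ is at least the sum of the contributions of
any disjoint windows.

\begin{lemma}[Divisibility criteria]\label{lem:criteria}
Let $a,b,n,v$ be positive integers with $ha+b=n+v$.  Each of the following
conditions implies $h\nu_p(a!)+\nu_p(b!)\le\nu_p(n!)$:
\begin{enumerate}
\item $hs_p(a)+s_p(b)-s_p(n)\ge v$;
\item $a\bmod p\ge v$ or $b\bmod p\ge v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) restates the conclusion, by \eqref{eq:legendre}.  Assume
(ii), and let $d=p^j$ with $j\ge1$.  Then $h(a\bmod d)+(b\bmod d)\ge v$, so
$n=ha+b-v\ge d\,(h\floor{a/d}+\floor{b/d})$.  Hence
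$\floor{n/d}\ge h\floor{a/d}+\floor{b/d}$, and we sum over $j$.
\end{proof}

\begin{lemma}[Stability of a window]\label{lem:stable}
If $0\le y-a\le3X^\alpha$, then
$\sigma_p(a;\alpha,\beta)\ge\sigma_p(y;\alpha,\beta)-6/\log_pX$.
\end{lemma}

\begin{proof}
Since $\{x-u\}\ge\{x\}-u$ for $u\ge0$, we have
$\{a/p^j\}\ge\{y/p^j\}-3X^\alpha p^{-j}$.  The sum of $p^{-j}$ over
$p^j>X^\alpha$ is at most $2X^{-\alpha}$.
\end{proof}

\section{An elementary digit estimate}\label{sec:conc}

\begin{lemma}[Concentration on intervals]\label{lem:conc}
Fix $0<\beta<1$ and $\kappa>0$.  Let $m$ be uniform on a set of at least
$X^\beta$ consecutive integers in $[0,X]$.  With probability
$1-O(1/\log X)$,
\[
 \left|\sigma_p(m)-\frac12\right|\le\frac{1-\beta}2+\kappa
 \qquad\text{for every }p\le Y.
\]
\end{lemma}

\begin{proof}
Let $L=\floor{\beta\log_pX}$, and let $(p-1)S$ be the sum of the lowest $L$
digits of $m$ in base $p$.  The digits of a uniform residue modulo $p^L$
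are independent and uniform.  So \eqref{eq:residue} and Hoeffding's
inequality give
\[
 \mathbb P\bigl(|S-L/2|>\kappa L/2\bigr)\le4e^{-\kappa^2L/2}.
\]
For $p\le Y$ we have $L\gg\log X/\log\log X$, so these probabilities sum to
$O(1/\log X)$.  There are at most $(1-\beta)\log_pX+2$ further digits.
Outside the exceptional events we therefore have, uniformly for $p\le Y$,
\[
 \frac\beta2-\frac\kappa2-o(1)\le\sigma_p(m)
 \le\frac\beta2+\frac\kappa2+(1-\beta)+o(1).\qedhere
\]
\end{proof}

\section{Fixed-prime digit mass on a window}\label{sec:window}

Fix a prime $q$ and numbers $0<\alpha<\beta<1$ and $0<\delta<1$.  Put
\begin{equation}\label{eq:r}
 K=\floor{\beta\log_qX},\qquad r=\sum_{i=0}^{K-1}\xi_iq^i,
\end{equation}
where the $\xi_i$ are independent, equal to $1$ with probability $\delta$
and to $0$ otherwise.  For a prime $p$, let
$J=\{j:X^\alpha<p^j\le X^\beta\}$, so that $|J|=(\beta-\alpha)\log_pX+O(1)$.

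\begin{lemma}[Equidistribution in another base]\label{lem:fourier}
Fix a prime $p\ne q$ and an integer $\ell\ne0$.  Uniformly in the integer
$z$,
\[
 V:=\E\,\Biggl|\frac1{|J|}\sum_{j\in J}
 e\!\left(\frac{\ell(z-r)}{p^j}\right)\Biggr|^2=o(1).
\]
\end{lemma}

\begin{proof}
For $t\ge1$, let
\[
 F_t(x)=\prod_{i=0}^{t-1}\bigl|1-\delta+\delta e(q^ix)\bigr|.
\]
Every factor is at most $1$, and $F_t$ is Lipschitz with period $1$.
Multiplying out the product inside the absolute values gives $2^t$ distinct
frequencies.  Parseval's identity therefore yields
\begin{equation}\label{eq:parseval}
 \int_0^1F_t(x)^2\,dx=\rho^t,\qquad \rho=(1-\delta)^2+\delta^2<1.
\end{equation}
By independence, $|\E\,e((z-r)x)|=F_K(x)$.  Expanding the square in $V$, we
obtain a bound that does not involve $z$:
\begin{equation}\label{eq:expand}
 V\le\frac1{|J|}+\frac2{|J|^2}\sum_{\substack{j,j'\in J\\ j<j'}}
 F_K\bigl(\ell(p^{-j}-p^{-j'})\bigr).
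\end{equation}

Now fix $t$.  For $j\in J$, put $i_j=\ceil{j\log_qp}$ and
$u_j=\{-j\log_qp\}$, so that $q^{i_j}p^{-j}=q^{u_j}$.  All but $O_t(1)$
elements $j\in J$ satisfy $i_j+t\le K$.  For those $j$, keep only the
factors of $F_K$ with $i_j\le i<i_j+t$.  This gives
\[
 F_K\bigl(\ell(p^{-j}-p^{-j'})\bigr)
 \le F_t\bigl(\ell q^{u_j}(1-p^{j-j'})\bigr)
 \le F_t(\ell q^{u_j})+O_t(p^{j-j'}).
\]
For the remaining $j$ use $F_K\le1$.  Then \eqref{eq:expand} becomes
\[
 V\le\frac2{|J|}\sum_{j\in J}F_t(\ell q^{u_j})+O_t\!\left(\frac1{|J|}\right).
\]
The number $\log_qp$ is irrational, and $J$ is the difference of two
initial segments of the positive integers, each of length $O(|J|)$.  By
Weyl's theorem, the right side tends to
\[
 2\int_0^1F_t(\ell q^u)\,du
 =\frac2{\log q}\int_1^qF_t(\ell x)\,\frac{dx}x
 \le\frac{2(q-1)}{\log q}\int_0^1F_t(x)\,dx
 \le\frac{2(q-1)}{\log q}\,\rho^{t/2}.
\]
The last two steps use periodicity, and Cauchy--Schwarz with
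\eqref{eq:parseval}.  Since $t$ is arbitrary, $V=o(1)$.
\end{proof}

\begin{proposition}[Filling a window]\label{prop:window}
Fix a prime $q$, a number $P$, and $0<\alpha<\beta<1$, $0<\eps<1$.  If $X$
is large, then for every integer $y$ there is an integer $y'$ with
$0\le y-y'\le2X^\beta$ and
\begin{align}
 \sigma_q(y';\alpha,\beta)&\ge\beta-\alpha-\eps,\label{eq:same}\\
 \sigma_p(y';\alpha,\beta)&\ge\frac{\beta-\alpha}2-\eps
 \qquad(p\le P,\ p\ne q).\label{eq:other}
\end{align}
\end{proposition}

\begin{proof}
Take $\delta=\eps/2$ in \eqref{eq:r}, and set
\[
 y'=q^K\floor{y/q^K}-1-r.
\]
Since $0\le r<q^K\le X^\beta$, we have $0\le y-y'\le2X^\beta$.  There are
boundedly many inequalities in \eqref{eq:same} and \eqref{eq:other}, so it
suffices to show that each holds with probability $1-o(1)$, uniformly
in $y$.

\step{The base $q$.}
For $1\le j\le K$ we have $\{y'/q^j\}=1-q^{-j}-\{r/q^j\}$.  Summing over
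the window and applying \eqref{eq:frac} to $r$ gives
\[
 \sigma_q(y';\alpha,\beta)\ge\beta-\alpha-\sigma_q(r)-o(1).
\]
Here $\sigma_q(r)\le K^{-1}\sum_i\xi_i$.  By Hoeffding's inequality this is
at most $2\eps/3$ with probability $1-o(1)$, and \eqref{eq:same} follows.

\step{A base $p\ne q$.}
Choose a real trigonometric polynomial $f$ of period $1$ with
$f(x)\le\{x\}$ and constant term at least $\frac12-\frac\eps2$.  It exists
by Weierstrass's theorem, applied to a continuous periodic minorant of
$\{x\}$.  Apply Lemma~\ref{lem:fourier} and Markov's inequality to each of
the finitely many nonconstant terms of $f$.  With probability $1-o(1)$,
\[
 \frac1{|J|}\sum_{j\in J}\left\{\frac{y'}{p^j}\right\}
 \ge\frac1{|J|}\sum_{j\in J}f\!\left(\frac{y'}{p^j}\right)
 \ge\frac12-\eps.
\]
As $|J|/\log_pX\to\beta-\alpha<1$, this gives \eqref{eq:other} for
large $X$.
\end{proof}

\section{Allocation of the windows}\label{sec:alloc}

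\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $w_p=(\log p)/(p-1)$, which decreases to $0$ as $p$ grows.  Dividing by
$(p-1)\log_pX$ turns \eqref{eq:one} into
\begin{equation}\label{eq:goal}
 \sigma_p(a)\ge cw_p+\eta\qquad(p\le Y).
\end{equation}

\step{Parameters.}
Let $\gamma=3/\log12$ and $\lambda=\gamma\log3-1=0.326\ldots$, and set
\[
 \tau_2=1-\frac\lambda2,\qquad
 \tau_3=\frac{1+\lambda}2,\qquad
 \tau_p=\frac12\quad(p\ge5).
\]
Then $\tau_2=\gamma w_2$ and $\tau_3=\gamma w_3$, while
$\gamma w_5=\log125/(2\log144)<\frac12$.  Put $\eps=(\gamma-c)/15<\lambda$
and $\eta=\eps/6$.  Since $w_5>\frac13$, every prime satisfies
\begin{equation}\label{eq:margin}
 \tau_p-cw_p\ge(\gamma-c)w_5>5\eps.
\end{equation}
Finally, fix $P\ge3$ such that $cw_p\le\eta$ for all $p>P$.

\step{The construction.}
Start from $y_0=\floor{X/\log X}$.  Apply Proposition~\ref{prop:window} to
$y_0$ with $(q,\alpha,\beta)=(2,\lambda,1-\eps)$, and call the result
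$y_1$.  Apply it to $y_1$ with $(q,\alpha,\beta)=(3,\eps,\lambda)$, and
call the result $y_2$.  For large $X$, the $\ceil{X^\eps}$ consecutive
integers ending at $y_2$ all lie in $[\sqrt X,\,X/\log X]$.  By
Lemma~\ref{lem:conc} with $\beta=\eps$ and $\kappa=\eps/6$, one of them,
say $a$, satisfies
\begin{equation}\label{eq:medium}
 \sigma_p(a)\ge\frac\eps2-\frac\eps6=2\eta\qquad(p\le Y).
\end{equation}

\step{The primes $P<p\le Y$.}
Here $cw_p\le\eta$, so \eqref{eq:medium} gives \eqref{eq:goal}.

\step{The primes $p\le P$.}
We have $0\le y_1-a\le3X^\lambda$ and $0\le y_2-a\le X^\eps$.  By
\eqref{eq:frac} and Lemma~\ref{lem:stable},
\[
 \sigma_p(a)\ge\sigma_p(y_1;\lambda,1-\eps)+\sigma_p(y_2;\eps,\lambda)-o(1).
\]
By \eqref{eq:same} and \eqref{eq:other}, the two windows contribute at
least
\begin{align*}
 (1-\eps-\lambda)+\tfrac12(\lambda-\eps)-2\eps&=\tau_2-\tfrac72\eps
 &&\text{if }p=2,\\
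 \tfrac12(1-\eps-\lambda)+(\lambda-\eps)-2\eps&=\tau_3-\tfrac72\eps
 &&\text{if }p=3,\\
 \tfrac12(1-\eps-\lambda)+\tfrac12(\lambda-\eps)-2\eps&=\tau_p-3\eps
 &&\text{if }p\ge5.
\end{align*}
For large $X$, \eqref{eq:margin} now gives
$\sigma_p(a)\ge\tau_p-4\eps>cw_p+\eps$, which implies \eqref{eq:goal}.
\end{proof}

\section{Proof of the density-one lower bound}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<c<3/\log12$.  It suffices to show that $g_k(n)\ge hc\log X$ for all
but $O(X/\log X)$ integers $n\le X$.  Take $a$ and $\eta$ from
Theorem~\ref{thm:one}.  Choose $n$ uniformly among the integers in
$(ha,X]$, and put
\[
 v=\ceil{hc\log X},\qquad b=n+v-ha.
\]
For large $X$ we have $v\le a\le X/\log X$.  So each of $n$ and $b$ is
uniform on at least $X/2$ consecutive integers in $[1,X]$.  We check
Lemma~\ref{lem:criteria} at every prime.

\step{The primes $p\le Y$.}
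Apply Lemma~\ref{lem:conc} to $n$ and to $b$, with $\beta=1-\eta/2$ and
$\kappa=\eta/4$.  With probability $1-O(1/\log X)$, both $\sigma_p(n)$ and
$\sigma_p(b)$ are within $\eta/2$ of $\frac12$ for every $p\le Y$.  Then
$s_p(b)-s_p(n)\ge-\eta(p-1)\log_pX$, and \eqref{eq:one} gives
\[
 hs_p(a)+s_p(b)-s_p(n)\ge hc\log X.
\]
The left side is an integer, so it is at least $v$.  Thus condition (i)
holds.

\step{The primes $p>Y$.}
Condition (ii) fails only if $a\bmod p<v$ and $b\bmod p<v$.  The first
inequality means that $p$ divides $a(a-1)\cdots(a-v+1)$.  This positive
integer does not depend on $n$ and is at most $X^v$.  It therefore has at
most $v\log_2X$ prime factors, each at most $a\le X/2$.  For each such
$p>Y$, the second inequality has probability at most $2v/Y$, by
\eqref{eq:residue}.  So condition (ii) holds for every $p>Y$, except with
probability at most
\[
 \frac{2v^2\log_2X}{Y}=O\!\left(\frac1{\log X}\right).
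\]

Hence $(a!)^h\,b!\mid n!$ for all but $O(X/\log X)$ integers $n\in(ha,X]$.
For these $n$, the $k$-tuple $(a,\ldots,a,b)$ shows that
$g_k(n)\ge v\ge hc\log X$.  The integers $n\le ha$ also number
$O(X/\log X)$.
\end{proof}

\section{Consequences, comparisons, and further directions}\label{sec:end}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Let $0<c<3/\log12$.  Since $g_k(n)>0$ for every $n$,
Theorem~\ref{thm:main} gives
$\sum_{n\le x}g_k(n)\ge hc\sum_{n\le x}\log n-O(x)=hc\,x\log x-O(x)$.
Now let $c$ increase to $3/\log12$.
\end{proof}

\begin{remark}[Comparison with Li's proof]
Two changes account for the shorter argument.  First, $k-1$ of the parts
are equal and independent of $n$.  This removes the count of
representations, the averaging over them, and the division of the two
resources among $k$ parts.  It also reduces the large-prime sieve to
counting the prime factors of one integer, and the growing primes need only
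Lemma~\ref{lem:conc} in place of a two-block estimate.  Second, a block of
maximal digits is replaced by a block with sparse random defects.  These
supply randomness at every scale, so it is enough to know how the leading
base-$q$ digits of $p^{-j}$ are distributed as $j$ varies.  This is why
Weyl's theorem can replace the Subspace Theorem.  We do not recover the
normal-order theorem for $S$-unit progressions \cite[Theorem~1.4]{Li},
which is of independent interest.
\end{remark}

Section~\ref{sec:main} uses nothing about $c$ except the conclusion of
Theorem~\ref{thm:one}.  A positive answer to the following question would
therefore improve the lower bound for every $k$.

\begin{question}
Does the conclusion of Theorem~\ref{thm:one} hold for some $c>3/\log12$?
\end{question}

\end{document}
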